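\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hub}{hub}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\title{Optimal paths under strong disorder in scale-free networks\\ with infinite-variance degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the edges of a network carry strongly disordered random costs, the optimal route between two vertices is the path that joins them in the minimal spanning tree. For scale-free networks with degree exponent $\tau\in(2,3)$, Braunstein, Buldyrev, Cohen, Havlin and Stanley predicted in 2003 that this path has of order $(\log n)^{\tau-1}$ edges. We determine the true order for rank-1 inhomogeneous random graphs, including the Chung--Lu, Norros--Reittu and generalized random graphs. For every $\tau\in(2,3)$, the distance between two typical vertices in the minimal spanning tree and the diameter of this tree are both of order $(\log n)^4$. Optimal paths in these models are thus polylogarithmic, but the predicted exponent is incorrect. The exponent four comes from the saturation of the edge probabilities at degree $\sqrt n$.
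\end{abstract}

\section{Introduction and results}

\subsection{Motivation}

A basic question about a weighted network is how many edges a cheapest route uses. Under \emph{strong disorder}, the costs are so widely spread that every sum of costs is dominated by its largest term. The cheapest route between two vertices is then the path between them in the minimal spanning tree (MST).

Braunstein et al.~\cite{BBCHS} studied this question for networks on $n$ vertices in which the proportion of vertices of degree $k$ decays as $k^{-\tau}$; see also the review~\cite{review}. They predicted that the optimal path has length of order $n^{1/3}$ for $\tau>4$ and of order $n^{(\tau-3)/(\tau-1)}$ for $3<\tau<4$. For $2<\tau<3$, the range most often reported for real networks, their simulations suggested the order $(\log n)^{\tau-1}$.

The first two predictions have rigorous counterparts. The exponent $1/3$ was established for the complete graph in~\cite{ABBR,ABBGM} and for random 3-regular graphs in~\cite{ABS}. Bhamidi and Sen~\cite{BS} obtained the exponent $(\tau-3)/(\tau-1)$ for rank-1 inhomogeneous random graphs with $3<\tau<4$. For $2<\tau<3$, percolation has been analyzed on the configuration model~\cite{DHL} and on rank-1 inhomogeneous random graphs~\cite{BDH}, and invasion percolation has been analyzed on the limiting infinite tree~\cite{GH}. To the best of our knowledge, the order of distances in the MST was not known in this regime, nor even whether they are polylogarithmic.

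We determine this order, starting from an idea of van der Hofstad, van der Hoorn, Litvak and Stegehuis~\cite{HHLS}. In a simple scale-free graph, two vertices of degrees $x\sqrt{\mu n}$ and $y\sqrt{\mu n}$ are adjacent with a probability $q(xy)$ that saturates for large $xy$. In~\cite{HHLS} this is used to show that triangles are mainly formed by vertices of degree about $\sqrt n$, and to express their number as an integral of $q(xy)q(yz)q(zx)$ against the power law. Bhamidi, Dhara and van der Hofstad~\cite{BDH} found that the same kernel determines the percolation threshold. We apply it to long paths. These do not stay at degree $\sqrt n$. They perform a random walk through about $\log n$ scales of degrees around it, and the time scales of this walk determine the distances in the MST.

\subsection{Outline of the paper}

The rest of this section defines the model and states the result. Section~\ref{sec:overview} introduces the main estimates and explains the exponent informally. Section~\ref{sec:component} bounds the percolation component of the largest hub from below. Section~\ref{sec:paths} contains two lemmas on paths in the MST, from which we derive the upper and lower bounds in Section~\ref{sec:proof}. The analytic estimates are proved in the appendix, Section~\ref{sec:appendix}.

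\subsection{Rank-1 inhomogeneous random graphs}

Fix $\gamma=\tau-1\in(1,2)$ and $\mu>0$. Vertex $i\in[n]=\{1,\dots,n\}$ has weight $w_i=(n/i)^{1/\gamma}$, so that small indices correspond to hubs. In the graph $G_n$, distinct vertices $i$ and $j$ are joined independently with probability
\[
p_{ij}=q\Big(\frac{w_iw_j}{\mu n}\Big).
\]
The usual choice of $\mu$ is the limiting mean weight, but any constant is allowed.

\begin{condition}[Connection function]\label{cond}
The function $q$ is nondecreasing, and there is a $c_q>0$ such that $c_q(x\wedge1)\le q(x)\le x\wedge 1$ for all $x\ge0$.
\end{condition}

This covers the class considered in~\cite{HHLS}, and in particular the choices $q(x)=x\wedge1$ of~\cite{CL}, $q(x)=1-\me^{-x}$ of~\cite{NR} and $q(x)=x/(1+x)$ of~\cite{BDM}.

\subsection{Central quantities}

Give the edges of $G_n$ i.i.d.\ lengths with a continuous distribution. Let $\cM_n$ be the spanning tree of minimal total length of the largest component of $G_n$. We write $\dist(u,v)$ for the number of edges on the path from $u$ to $v$ in $\cM_n$, and $\diam(\cM_n)$ for its maximum over $u$ and $v$.

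The tree depends only on the order of the lengths, so we take them uniform on $[0,1]$ and give non-edges infinite length. The lengths $L_{ij}$ of the pairs are then independent, with $\pr(L_{ij}\le m)=mp_{ij}$ for $0\le m\le1$. The pairs with $L_{ij}\le m$ form the percolated graph $G(m)$ at \emph{level} $m$. We denote the component of vertex $1$ in $G(m)$ by $\cC(m)$.

\subsection{Notation}

We set
\[
N=\mu^{-\gamma/2}n^{1-\gamma/2},\qquad x_i=\frac{w_i}{\sqrt{\mu n}}=\Big(\frac Ni\Big)^{1/\gamma},
\]
so that $p_{ij}=q(x_ix_j)$ and $N^2=o(n)$. About $N$ vertices have degree of order $\sqrt n$. Let $P=(q(x_ix_j))_{i,j\in[n]}$, diagonal included, and let $p(v,S)=\sum_{b\in S}q(x_vx_b)$. We use the exponents
\[
\alpha=1-\frac1\gamma,\qquad \kappa=\frac1\gamma-\frac12,\qquad \beta=\frac{\alpha\wedge\kappa}{4}<\frac18 .
\]
Norms are Euclidean norms and the corresponding operator norms. Positive constants $c$ and $C$ depend only on $\gamma,\mu,q$ and may change from line to line. We always assume that $n$ is large, and w.h.p.\ means with probability tending to one.

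\subsection{Results}

\begin{theorem}[Distances in the minimal spanning tree]\label{thm:main}
Let $\tau\in(2,3)$ and let $q$ satisfy Condition~\ref{cond}. Let $u$ and $v$ be independent uniform vertices of the largest component of $G_n$. There exist constants $0<c<C<\infty$ such that, w.h.p.,
\[
c(\log n)^4\le \dist(u,v)\le\diam(\cM_n)\le C(\log n)^4 .
\]
\end{theorem}

\paragraph*{Comparison with the prediction.}
By Theorem~\ref{thm:main}, the average of $\dist(u,v)$ over all pairs is also of order $(\log n)^4$ w.h.p. This confirms that optimal paths are polylogarithmic for $2<\tau<3$, in contrast to $\tau>3$. Since $\tau-1<2$, it also shows that they are longer than predicted by more than a factor $(\log n)^2$.

\paragraph*{Universality of the exponent.}
The exponent depends neither on $\tau$ nor on $q$. It does rely on the bound $q\le1$, that is, on the absence of multiple edges. Without this bound, the function $k$ in~\eqref{eq:k} below would not be integrable.

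\paragraph*{Scope.}
The simulations in~\cite{BBCHS} used graphs with prescribed degrees. Like the rigorous work~\cite{BS} on $3<\tau<4$, we treat rank-1 inhomogeneous random graphs. We prove nothing about the erased configuration model or about random weights, and we do not show that $\dist(u,v)/(\log n)^4$ converges.

\section{Overview of the proofs}\label{sec:overview}

As in~\cite{ABBR}, we follow the MST through an increasing sequence of percolation levels. The levels are chosen by means of the kernel from~\cite{HHLS}.

\subsection{The kernel at degree $\sqrt n$}

Regard the index of a vertex as a real variable $t=N\me^{-\sigma}$. The unitary substitution $\psi(\sigma)=t^{1/2}f(t)$ transforms the integral operator with kernel $q((N^2/(tt'))^{1/\gamma})$ on $L^2(0,\infty)$ into the Hankel operator with kernel $Nk(\sigma+\sigma')$ on $L^2(\mathbb R)$, where
\begin{equation}\label{eq:k}
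k(\sigma)=\me^{-\sigma/2}q(\me^{\sigma/\gamma})\le\me^{-\kappa|\sigma|}.
\end{equation}
Up to a constant factor, the triangle integral of~\cite{HHLS} is the integral of $k(\sigma_1+\sigma_2)k(\sigma_2+\sigma_3)k(\sigma_3+\sigma_1)$.

Let $\Lambda=\int k$, let $Z$ have density $k/\Lambda$, and put $\rho(\xi)=|\ex\me^{\mathrm i\xi Z}|$. We define
\[
m(\ell)=\frac{1}{N\Lambda\,\rho(\pi/(2\ell))}.
\]
Since $\rho'(\xi)=-\xi\operatorname{Var}(Z)+O(\xi^3)$, there is a constant $\ell_*$ such that
\begin{equation}\label{eq:deriv}
1\le N\Lambda m(\ell)\le2,\qquad c\ell^{-3}\le-N\Lambda m'(\ell)\le C\ell^{-3}\qquad(\ell\ge\ell_*).
\end{equation}
The next two results say that $m(\ell)$ is the critical level for the vertices of index larger than about $N\me^{-\ell}$. They are proved in Section~\ref{sec:appendix}, where $\ell_*$ is enlarged if necessary.

\begin{proposition}[Penalizing the hubs]\label{prop:norm}
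We have $\|P\|\le N\Lambda$. Moreover, there are constants $K_0$ and $\zeta\in(0,1)$ with the following property. Let $D_r$ be the diagonal matrix with entries $\zeta$ for $j\le r$ and $1$ for $j>r$. If $\ell_*\le\ell\le\log N$ and $r\ge K_0N\me^{-\ell}$, then
\[
\|D_r^{1/2}PD_r^{1/2}\|\le1/m(\ell).
\]
\end{proposition}

\begin{lemma}[A subsolution]\label{lem:sub}
Let $\ell\ge\ell_*$ and $R=N\me^{-\ell}\ge\sqrt{\log n}$. There is a function $f\colon[n]\to[0,\infty)$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item It is supported in $[cR,CN^2/R]$ and satisfies $f(j)\le C(R/j)^{1/2-\beta}$. Also, $f\ge c$ on $[R',2R']$ for some $R'\in[cR,CR]$.
\item For every $j$ in its support,
\[
m(\ell)(Pf)(j)\ge f(j)+c\,e(j),\qquad\text{where}\quad e(j)=\Big(\frac Rj\Big)^{1/2}\Big(\frac Rj\vee\frac{jR}{N^2}\Big)^{\beta}.
\]
\end{enumerate}
\end{lemma}

\subsection{The sequence of levels}

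Let $\ell_i=\log N-\frac12\log\log n-i$, and let $I_1$ be the largest integer $i$ with $\ell_i\ge\ell_*+2$. We define
\begin{align*}
R_i&=N\me^{-\ell_i}, & m_i&=m(\ell_i), && 0\le i\le I_1,\\
R_i&=2^{i-I_1}N, & m_i&=BR_i^{-1}(R_i/N)^{2/\gamma}, && I_1<i\le I.
\end{align*}
Here $B$ is a large constant, fixed in Section~\ref{sec:component}, and $I$ is the largest $i$ with $R_i\le\delta_0n$. The constant $\delta_0\le1/2$ is chosen so that $m_I\le B\mu\delta_0^{2/\gamma-1}\le1$. Both sequences increase, $R_0=\sqrt{\log n}$ and $I=O(\log n)$.

Next we fix a constant $K\ge\me^2K_0$ so large that
\begin{equation}\label{eq:K}
KR_I\ge n\qquad\text{and}\qquad m_{i+1}\sum_{j>KR_i}x_j^2\le\frac12\quad\text{for }I_1\le i<I.
\end{equation}
This is possible because $\sum_{j>r}x_j^2\le Cr(N/r)^{2/\gamma}$ and $R_{i+1}\le CR_i$. By Proposition~\ref{prop:norm},
\begin{equation}\label{eq:norm}
\|D_{KR_i}^{1/2}PD_{KR_i}^{1/2}\|\le1/m(\ell_i-2),\qquad0\le i\le I_1.
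\end{equation}

For an integer $Q\ge4$ and a residue $a$ modulo $Q$, let $T_{i,a}$ be the set of vertices $j$ with $2\le j\le KR_i$ and $j\equiv a \pmod Q$. Let $\Gamma_{i,a}\subseteq\cC(m_i)$ be the component of vertex $1$ in $G(m_i)$ after deleting $T_{i,a}$. The deletion keeps the edges at $T_{i,a}$ independent of $\Gamma_{i,a}$.

\begin{proposition}[The component of the largest hub]\label{prop:giant}
There are constants $Q$ and $c$ such that the following event $\mathcal E$ holds w.h.p. For all $0\le i\le I$, all residues $a$ and all $w\in[n]$,
\begin{equation}\label{eq:giant1}
m_i\,p(w,\Gamma_{i,a})\ge c\big(1\wedge(R_i/w)^{1/\gamma}\big),
\end{equation}
and if $i\le I_1$ and $w\le R_i$, then also
\begin{equation}\label{eq:giant2}
m_i\,p(w,\Gamma_{i,a})\ge c(R_i/w)^{\alpha}.
\end{equation}
\end{proposition}

\subsection{Heuristics for the exponent four}

This subsection is informal and is not used in the proofs. Along a percolation path, the coordinate $\sigma$ behaves as a random walk with alternating signs. At level $m(\ell)$, the walk runs into the component of the largest hub once $\sigma$ exceeds $\ell$. A path outside this component is therefore confined to $[-\ell,\ell]$.

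Moving the barrier by one unit changes the critical level by a relative amount $\ell^{-3}$. Hence the clusters that attach to $\cC(m(\ell))$ before level $m(\ell-1)$ are subcritical by a margin $\ell^{-3}$, and an MST path spends about $\ell^3$ steps in them. Summing over $\ell\le\log N$ gives $(\log n)^4$.

The scales $\ell^{-2}$ and $\ell^3$, as well as the cosine test functions of Section~\ref{sec:appendix}, are familiar from fronts with a cutoff~\cite{BD} and from branching Brownian motion with absorption~\cite{Kesten,BBS}. Killed branching random walks also govern near-critical preferential attachment networks~\cite{EMO}.

\section{The component of the largest hub}\label{sec:component}

This section proves Proposition~\ref{prop:giant}. Fix $i$ and $a$, and write $m,R,T,\Gamma$ for $m_i,R_i,T_{i,a},\Gamma_{i,a}$. Put $W=[n]\setminus T$, and
\[
y(w)=m\,p(w,\Gamma),\qquad Y(t)=m\sum_{b\in\Gamma}\Big(1\wedge\Big(\frac{N^2}{tb}\Big)^{1/\gamma}\Big)\quad(t>0).
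\]
Then $c_qY(w)\le y(w)\le Y(w)$. The function $Y(t)$ is nonincreasing, and $t^{1/\gamma}Y(t)$ is nondecreasing. Note also that $mN\ge c$.

\subsection{An exploration inequality}

\begin{lemma}\label{lem:mart}
Let $h\ge0$ be a deterministic function supported in $W\setminus\{1\}$, and let $\tilde h=1-\me^{-h}$. For $\theta\ge0$, with probability at least $1-\me^{-\theta}$,
\begin{equation}\label{eq:mart}
\sum_{w\notin\Gamma}\tilde h(w)y(w)-\sum_{w\in\Gamma}h(w)\le\theta.
\end{equation}
\end{lemma}

\begin{proof}
Explore $\Gamma$ by examining, one at a time, the unexamined pairs $bw$ with $b$ already discovered and $w\in W$ not yet discovered. Start from the value $1$. At each examination, multiply by $\exp(mp_{bw}\tilde h(w))$, and also by $\me^{-h(w)}$ if the pair is an edge of $G(m)$. The conditional mean of the multiplier is $\exp(mp_{bw}\tilde h(w))(1-mp_{bw}\tilde h(w))\le1$.

Every pair between $\Gamma$ and $W\setminus\Gamma$ is eventually examined. The final value is therefore at least the exponential of the left side of~\eqref{eq:mart}, and Markov's inequality applies.
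\end{proof}

\begin{lemma}\label{lem:escape}
Let $h$ be as in Lemma~\ref{lem:mart}, let $V\ge0$ be a deterministic function, and put $\Delta=mP\tilde h-h(1+V)$. Suppose that $\Delta\ge0$ on $W$ and that $\Delta\ge cmR^{\alpha}$ on $W\cap(N^2,2N^2]$. Then, with probability $1-o(1/\log n)$, some $w$ in the support of $h$ has $y(w)>V(w)$.
\end{lemma}

\begin{proof}
By the symmetry of $P$, we have $\sum_w\tilde h(w)y(w)=m\sum_{b\in\Gamma}(P\tilde h)(b)$. If $y\le V$ on the support of $h$, then the left side of~\eqref{eq:mart} is at least $\sum_{b\in\Gamma}\Delta(b)$, because $\tilde h\le h$.

We have $p_{1b}\ge c$ for $b\le2N^2$. By the Chernoff bound, vertex $1$ has at least $cmN^2$ neighbors in $W\cap(N^2,2N^2]$ in $G(m)$, except with probability $\me^{-cN}$. In that case $\sum_{b\in\Gamma}\Delta(b)\ge cR^\alpha$. Apply Lemma~\ref{lem:mart} with $\theta$ equal to half this bound, and use that $R\ge\sqrt{\log n}$.
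\end{proof}

\subsection{Proof of Proposition~\ref{prop:giant}}

There are $O(\log n)$ pairs $(i,a)$, so a failure probability $o(1/\log n)$ for each suffices. By the two monotonicity properties of $Y$, the bound~\eqref{eq:giant1} follows from $Y(R)\ge c$.

\paragraph*{Case $i>I_1$.}
Take $V=1$, and let $h$ be the indicator of $W\cap(R,2R]$. On the support of $h$,
\[
mP\tilde h\ge cmR(N/R)^{2/\gamma}=cB\ge4
\]
if $B$ is large, where $c$ does not depend on $B$, $K$ or $Q\ge4$. Hence $\Delta\ge\frac12mP\tilde h$ everywhere. On $(N^2,2N^2]$ we have $mP\tilde h\ge cmR\cdot R^{-1/\gamma}=cmR^\alpha$. Lemma~\ref{lem:escape} gives a vertex $w>R$ with $y(w)>1$, so $Y(R)\ge1$.

\paragraph*{Case $i\le I_1$.}
We proceed in two steps.

\emph{Step 1.} Let $f$ be given by Lemma~\ref{lem:sub}. For a small constant $\varepsilon_0$, take
\[
h=\varepsilon_0f\mathbf 1_W,\qquad V(j)=\varepsilon_0(R/j)^\alpha .
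\]
Since $p_{jb}\le(N^2/(jb))^{1/2-\beta}$ and $m\le C/N$,
\[
mp_{jb}\le Ce(j)R^{-1}(R/b)^{1/2-\beta}.
\]
Together with Lemma~\ref{lem:sub}(a), this gives, for $j$ in the support of $f$,
\[
m\sum_{b\in T}p_{jb}f(b)\le C\frac{|T|}{R}e(j),\qquad
m\sum_bp_{jb}f(b)^2\le Ce(j),\qquad
f(j)V(j)\le C\varepsilon_0e(j).
\]
The second bound uses $\frac32-3\beta>1$, and the third uses $\alpha\ge2\beta$. Now $\tilde h\ge h-h^2$ and $|T|\le KR/Q+1$. By Lemma~\ref{lem:sub}(b), on the support of $h$,
\[
\Delta(j)\ge\varepsilon_0e(j)\Big(c-C\Big(\frac KQ+\frac1R\Big)-C\varepsilon_0\Big)\ge0
\]
once $\varepsilon_0$ is small and $Q$ is large. We fix these two constants.

Off the support of $h$ we have $\Delta=mP\tilde h\ge0$. The interval $(N^2,2N^2]$ lies off the support, and there the vertices in $[R',2R']$ contribute at least $cmR^\alpha$ to $mP\tilde h$. By Lemma~\ref{lem:escape}, with probability $1-o(1/\log n)$,
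\begin{equation}\label{eq:seed}
Y(w_0)\ge\varepsilon_0(R/w_0)^\alpha\qquad\text{for some }w_0\in[cR,N^2].
\end{equation}

\emph{Step 2.} We transfer~\eqref{eq:seed} to the hubs. Let $j$ be a power of two with $8\le j\le n/2$. The set $W\cap(j,2j]$ has at least $j/2$ elements. Apply Lemma~\ref{lem:mart} to its indicator, with $\theta=c'R$ for a small constant $c'$.

Either $\Gamma$ contains at least $j/4$ of these elements, or the first sum in~\eqref{eq:mart} is at least $cjY(j)$. So, with probability $1-O(\me^{-c'R}\log n)=1-o(1/\log n)$, all such $j$ satisfy
\begin{equation}\label{eq:class}
|\Gamma\cap(j,2j]|\ge cj(1\wedge Y(j))-c'R .
\end{equation}

First take $j\in(w_0/2,w_0]$. Since $j\ge cR$, the bounds~\eqref{eq:seed} and~\eqref{eq:class} give $|\Gamma\cap(j,2j]|\ge cR^\alpha j^{1/\gamma}$ if $c'$ is small. Counting only these vertices of $\Gamma$, we obtain
\[
Y(t)\ge cN^{-1}R^\alpha(N^2/t)^{1/\gamma}\qquad\text{for all }t\ge N^2/R.
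\]
Now let $1\le w\le R$, and take the power of two $t\in[N^2/w,2N^2/w)$. Then $1\wedge Y(t)\ge cR^\alpha w^{1/\gamma}/N$. Since $R\le N$, the bound~\eqref{eq:class} gives $|\Gamma\cap(t,2t]|\ge cN(R/w)^\alpha$, again for small $c'$. Each of these vertices contributes at least $cm$ to $Y(w)$. Hence $Y(w)\ge c(R/w)^\alpha$, which proves~\eqref{eq:giant2} and, for $w=R$, also~\eqref{eq:giant1}. \qed

\section{Paths in the minimal spanning tree}\label{sec:paths}

From now on $\cM_n$ denotes the MST of the component of vertex $1$. We check in Section~\ref{sec:upper} that this component is w.h.p.\ the largest.

The \emph{invasion} from a vertex $u$ starts with the set $\{u\}$ and repeatedly adds the shortest edge that leaves the current set. This is Prim's algorithm, so it builds the MST of the component of $u$. We use two standard facts.
\begin{enumerate}[(F1)]
\item The restriction of $\cM_n$ to $\cC(m)$ is a spanning tree of $\cC(m)$ whose edges have length at most $m$. Every edge leaving $\cC(m)$ is longer than $m$.
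\item Once an invasion has reached $\cC(m)$, it invades all of $\cC(m)$ before any other new vertex. Indeed, the edge by which it enters is longer than $m$, and hence so is every edge that leaves the previously invaded set.
\end{enumerate}

\subsection{The number of hubs on a path}

Let $\cI\subseteq\{0,\dots,I\}$ be deterministic and nonempty. Call a vertex $w$ \emph{$\cI$-marked} if $w\le KR_i$ and $w\notin\cC(m_i)$ for some $i\in\cI$. Let $X_u(\cI)$ be the number of $\cI$-marked vertices that the invasion from $u$ visits before it reaches vertex $1$ or exhausts its component. If $u\in\cM_n$, then $X_u(\cI)$ bounds the number of marked vertices on the tree path from $u$ to $1$.

\begin{lemma}\label{lem:marked}
For all $u\in[n]$ and $\theta\ge0$,
\[
\pr\big(X_u(\cI)>C(|\cI|+\theta),\ \mathcal E\big)\le Q\me^{-\theta}.
\]
\end{lemma}

\begin{proof}
Fix a residue $a$. We run the invasion in stages indexed by the elements of $\cI$ in \emph{decreasing} order, and reveal lengths by two rules.
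\begin{itemize}
\item At the start of stage $i$, reveal all pairs with both ends outside $T_{i,a}$. This determines $\Gamma_{i,a}$. If~\eqref{eq:giant1} fails for this set, we stop; on $\mathcal E$ this does not happen.
\item When a vertex is invaded, reveal all pairs that contain it.
\end{itemize}
Stage $i$ ends as soon as the invaded set meets $\Gamma_{i,a}$ or is joined to it by an edge of length at most $m_i$. This may happen immediately. The next invaded vertex is always determined by the revealed lengths.

A \emph{trial} is the invasion of a vertex $w\in T_{i,a}$ during stage $i$. Just before the trial, neither $w$ nor any vertex of $\Gamma_{i,a}$ has been invaded. Moreover, $w\in T_{i',a}$ for all earlier stages $i'>i$. So no pair between $w$ and $\Gamma_{i,a}$ has been revealed. By~\eqref{eq:giant1}, the trial ends the stage with conditional probability at least
\[
1-\exp\big(-m_i\,p(w,\Gamma_{i,a})\big)\ge c_1,
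\]
where $c_1>0$ is a constant. At most $|\cI|$ trials end a stage. The probability of more than $t$ trials is therefore at most
\[
\pr(\mathrm{Bin}(t,c_1)\le|\cI|)\le\exp(|\cI|-c_1t/2).
\]

Finally, let $w\equiv a \pmod Q$ be a vertex counted by $X_u(\cI)$, with $w\le KR_i$ and $w\notin\cC(m_i)$. When stage $i$ ends, the invaded set meets $\cC(m_i)$. By (F2), no vertex outside $\cC(m_i)$ is invaded between that time and the invasion of vertex $1$. So on $\mathcal E$, the vertex $w$ is invaded during a stage $i'\ge i$. Since $w\in T_{i',a}$, this is a trial. Take $t=\lceil2(|\cI|+\theta)/c_1\rceil$ and sum over the $Q$ residues.
\end{proof}

\subsection{Counting paths}

Let $\cI=\{i_0,\dots,i_s\}$ with $0=i_0<\dots<i_s\le I_1$, and put $t_j=m_{i_j}$. \emph{Layer} $0$ is $\cC(t_0)$, and layer $j\ge1$ is $\cC(t_j)\setminus\cC(t_{j-1})$. Set $r_0=KR_0$ and $r_j=KR_{i_{j-1}}$ for $j\ge1$.

For $b,b'\in\cC(t_s)$, let $\hub(b,b')$ be the number of vertices $w$ on the tree path from $b$ to $b'$ that satisfy $w\le r_j$, where $j$ is the layer of $w$. All but at most $KR_0$ of these vertices are $\cI$-marked.

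\begin{lemma}\label{lem:count}
Let $z>0$ be such that $g_j:=1-zt_j\|D_{r_j}^{1/2}PD_{r_j}^{1/2}\|>0$ for $0\le j\le s$. For every deterministic $\nu\colon[n]\to[0,\infty)$,
\[
\ex\sum_{b,b'\in\cC(t_s)}\nu(b)\nu(b')z^{\dist(b,b')}\zeta^{\hub(b,b')}
\le\|\nu\|^2\sum_{j=0}^s\frac1{g_j}\ \prod_{j=1}^s\Big(1+\frac{zN\Lambda(t_j-t_{j-1})}{g_j}\Big)^2 .
\]
\end{lemma}

\begin{proof}
By (F1), the layer is nondecreasing along any tree path directed away from vertex $1$. Along the path from $b$ to $b'$, it is therefore first nonincreasing and then nondecreasing. Cut this path into maximal segments that lie in one layer. The sequence of their layers is specified by the lowest layer and two subsets of $\{1,\dots,s\}$, one for each side.

Again by (F1), an edge inside layer $j$ has length at most $t_j$. An edge between layer $j$ and a lower layer has length in $(t_{j-1},t_j]$. For a given self-avoiding path with given layers, these conditions concern distinct pairs. Their probability is thus a product of factors $t_jp_{ww'}$ and $(t_j-t_{j-1})p_{ww'}$.

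We now sum over all vertex sequences, self-avoiding or not. A segment in layer $j$ contributes the matrix
\[
D_{r_j}^{1/2}\sum_{k\ge0}\big(zt_jD_{r_j}^{1/2}PD_{r_j}^{1/2}\big)^kD_{r_j}^{1/2},
\]
whose norm is at most $1/g_j$. Unless it is the lowest segment, it is joined to the adjacent lower segment by one edge. This edge contributes $z(t_j-t_{j-1})P$, whose norm is at most $zN\Lambda(t_j-t_{j-1})$. Multiplying the norms and summing over the sequences of layers proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The upper bound}\label{sec:upper}

Apply Lemma~\ref{lem:marked} with $\cI=\{0,\dots,I\}$ and $\theta=2\log n$. It shows that w.h.p.
\begin{equation}\label{eq:fewmarked}
X_u(\cI)\le C\log n\qquad\text{for all }u\in[n].
\end{equation}
Since $KR_I\ge n$, every vertex outside $\cC(m_I)$ is marked. Hence all components that avoid vertex $1$ have $O(\log n)$ vertices. On the other hand,~\eqref{eq:giant1} with $i=I$ and $w=n$ gives
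\[
c\le x_n\sum_{b\in\cC(1)}x_b\le C(|\cC(1)|/n)^\alpha .
\]
So w.h.p.\ $\cC(1)$ is the largest component and has at least $cn$ vertices. It remains to bound the length of the tree path from $1$ to an arbitrary vertex. We split this path where it leaves $\cC(m_{I_1})$.

\paragraph*{The part inside $\cC(m_{I_1})$.}
Use Lemma~\ref{lem:count} with $i_j=j$, $s=I_1$, $\nu=1$ and $z=1+c_2(\log n)^{-3}$. By~\eqref{eq:norm} and~\eqref{eq:deriv}, for a small constant $c_2$,
\[
g_j\ge1-z\frac{m(\ell_j)}{m(\ell_j-1)}\ge c\ell_j^{-3},\qquad N\Lambda(t_j-t_{j-1})\le C\ell_j^{-3}.
\]
Each factor of the product in Lemma~\ref{lem:count} is bounded by a constant, so the expectation there is at most $n^C$. By Markov's inequality, w.h.p.
\[
z^{\dist(1,b)}\zeta^{\hub(1,b)}\le n^{C+1}\qquad\text{for all }b\in\cC(m_{I_1}).
\]
By~\eqref{eq:fewmarked}, $\hub(1,b)\le C\log n$. Taking logarithms gives $\dist(1,b)\le C(\log n)^4$.

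\paragraph*{The part outside $\cC(m_{I_1})$.}
Let $I_1\le i<I$. The restriction of $P$ to indices above $KR_i$ has norm at most $\sum_{j>KR_i}x_j^2$. By~\eqref{eq:K}, the expected number of paths in $G(m_{i+1})$ with $k$ edges and all indices above $KR_i$ is at most $n2^{-k}$. So w.h.p., for all these $i$, every such path has $O(\log n)$ edges.

Consecutive unmarked vertices of our tree path in $\cC(m_{i+1})\setminus\cC(m_i)$ form a path of this kind. By~\eqref{eq:fewmarked} there are $O(\log n)$ marked vertices, and hence $O(\log n)$ maximal runs of unmarked vertices. This part therefore has length $O((\log n)^2)$. We conclude that $\diam(\cM_n)\le C(\log n)^4$ w.h.p.

\subsection{The lower bound}

Since $|\cC(1)|\ge cn$ w.h.p., we may take $u$ and $v$ uniform in $[n]$ and independent of the graph. We must then show that, for some $\delta>0$,
\begin{equation}\label{eq:goal}
\pr\big(u,v\in\cC(1),\ \dist(u,v)\le\delta(\log n)^4\big)\to0.
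\end{equation}

Put $\varepsilon=\alpha/4$, and let $A$ be a large integer, to be chosen later. Let $i_*=sA$ be the largest multiple of $A$ with $\ell_{i_*}\ge\varepsilon\log N$. Then $s\to\infty$ and $s\le(\log n)/A$. We write $m_*,\cC_*$ for the level $m_{i_*}$ and the component $\cC(m_{i_*})$, and $m_-,\cC_-,R_-$ for the corresponding objects with index $i_*-1$. Note that $R_-\ge\me^{-A-1}N^{1-\varepsilon}$.

Let $J$ be the set of vertices that the invasion from $u$ visits before it reaches $\cC_*$. We show that the paths from $u$ and $v$ enter $\cC_*$ at well spread points, and that few pairs of points of $\cC_*$ are close in the tree.

\paragraph*{Step 1: the vertices outside $\cC_*$.}
We claim that the following hold w.h.p.
\begin{enumerate}[(i)]
\item $p(a,\cC_*)\ge N^{1-\varepsilon}x_a$ for all $a\notin\cC_*$.
\item $\sum_{w\in J}x_w\le N^{2\varepsilon}$.
\item Every $a\notin\cC_*$ with $x_ax_1\ge1/2$ has an edge of length at most $1/2$ to $\cC_*$.
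\end{enumerate}

Condition on $u$, on $\cC_-$ and on all pairs outside $\cC_-$. A given set $S$ outside $\cC_-$ has no edge of length at most $m_*$ to $\cC_-$ with probability at most
\[
\exp\Big(-(m_*-m_-)\sum_{a\in S}p(a,\cC_-)\Big).
\]
Let $\theta=2\log n/(m_*-m_-)$, which is at most $CN(\log n)^4$ by~\eqref{eq:deriv}. Taking singletons for $S$ shows that w.h.p.\ $p(a,\cC_-)\le\theta$ for all $a\notin\cC_*$.

If $J$ is nonempty, then it is an initial segment of the invasion from $u$ in $G_n$ with $\cC_-$ deleted. This invasion is determined by the conditioning. Take for $S$ its shortest initial segment with $\sum_{a\in S}p(a,\cC_-)>\theta$, if there is one. Since $J$ has no edge of length at most $m_*$ to $\cC_-$, we find that w.h.p.\ $\sum_{a\in J}p(a,\cC_-)\le\theta$.

By~\eqref{eq:giant2}, the bound $p(a,\cC_-)\le\theta$ forces $a\ge R_-(\log n)^{-C}$. For such $a$,~\eqref{eq:giant1} gives
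\[
p(a,\cC_-)\ge N(\log n)^{-C}(R_-/N)^{1/\gamma}x_a\ge N^{1-\varepsilon}x_a,
\]
because $\gamma>1$. This proves (i), and (ii) follows since $\theta N^{\varepsilon-1}\le N^{2\varepsilon}$.

For (iii), condition on $\cC_*$ and assume (i). Since $x_1=N^{1/\gamma}$, the vertices in question have $p(a,\cC_*)\ge N^{\alpha-\varepsilon}/2$. Each of them violates (iii) with probability at most $\exp(-cN^{\alpha-\varepsilon})$.

\paragraph*{Step 2: the entry points.}
Let $b$ be the first vertex of $\cC_*$ reached by the invasion from $u$. Let $b'$ be the first vertex of $\cC_*\cup J$ reached by the invasion from $v$. Both exist when $u,v\in\cC(1)$.

Call such an arrival \emph{regular} if the starting vertex already lies in the target set, or if the edge $aw$ by which the target is entered satisfies $L_{aw}p_{aw}\le1/2$. On (iii), both arrivals are regular. Indeed, $p_{aw}>1/2$ implies $x_ax_1\ge1/2$, and the entering edge is the shortest edge from $a$ to the target.

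Let $\mathcal F$ be the $\sigma$-field generated by $\cC_*$ and by the edges of $G(m_*)$ inside it, with their lengths. Let $\mathcal G$ contain, in addition, $u$ and the edges invaded from $u$ up to the arrival at $b$, with their lengths. Define
\[
\nu(w)=\frac1n+2N^{\varepsilon-1}x_w .
\]
We claim that on the $\mathcal F$-measurable event (i), for every $w$,
\begin{equation}\label{eq:entry}
\pr(b=w,\text{ regular}\mid\mathcal F)\le\nu(w),\qquad
\pr(b'=w,\text{ regular}\mid\mathcal G)\le\nu(w),
\end{equation}
the second bound being on the event that $b$ exists.

We prove the second bound; the first is the same with $J$ replaced by the empty set. Let $S=\cC_*\cup J$. The term $1/n$ accounts for $v=w$, so suppose that $v\notin S$. Given $\mathcal G$, the pairs $aw$ with $a\notin S$ and $w\in S$ are independent of each other and of the pairs outside $S$. Each is conditioned only to be longer than a threshold $\theta_w$. For $w\in\cC_*$ this threshold is $m_*$. For $w\in J$ it is the length of the longest edge invaded after $w$, which exceeds $m_*$.

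Condition further on $v$, on the pairs outside $S$, and on $\min_{w\in S}L_{aw}$ for each $a\notin S$. This determines the vertex $a$ from which the invasion enters $S$, and the length $t>m_*$ of the entering edge. Its other end is $w$ with probability proportional to the hazard rate
\[
\frac{p_{aw}\ind{t>\theta_w}}{1-tp_{aw}}.
\]
These rates sum to at least $p(a,\cC_*)\ge N^{1-\varepsilon}x_a$. If $tp_{aw}\le1/2$, then the rate of $w$ is at most $2x_ax_w$. This proves~\eqref{eq:entry}.

Since $\sum_wx_w^2\le CN^{2/\gamma}$ and $x_w\ge(\mu n)^{-1/2}$, we have
\begin{equation}\label{eq:nu}
\|\nu\|^2\le CN^{-\alpha},\qquad\text{and, on (ii),}\qquad\sum_{w\in J}\nu(w)\le Cn^{-1/2}N^{2\varepsilon}+2N^{3\varepsilon-1}=o(1).
\end{equation}
By~\eqref{eq:entry} and~\eqref{eq:nu}, the event that $u,v\in\cC(1)$ and $b'\in J$ has probability $o(1)$. If instead $b'\in\cC_*$, then the tree path from $u$ to $v$ contains the tree path from $b$ to $b'$. The latter is contained in the union of the paths from $u$ and from $v$ to vertex $1$.

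\paragraph*{Step 3: close pairs in $\cC_*$.}
Take $\cI=\{0,A,2A,\dots,sA\}$, and define layers and $\hub$ accordingly. By Lemma~\ref{lem:marked} with $\theta=s$, w.h.p.
\[
KR_0+X_u(\cI)+X_v(\cI)\le C_1s,
\]
where $C_1$ does not depend on $A$. Let $\mathcal P$ be the $\mathcal F$-measurable set of pairs $(w,w')\in\cC_*^2$ with
\[
\dist(w,w')\le\delta(\log n)^4\qquad\text{and}\qquad\hub(w,w')\le C_1s .
\]
Up to an event of probability $o(1)$, the event in~\eqref{eq:goal} implies that (i) holds, that both arrivals are regular, and that $(b,b')\in\mathcal P$. By~\eqref{eq:entry}, its probability is at most
\begin{equation}\label{eq:pairs}
o(1)+\ex\sum_{(w,w')\in\mathcal P}\nu(w)\nu(w').
\end{equation}

All $\ell_i$ with $i\le i_*$ are at least $c\log n$. By~\eqref{eq:deriv}, there is a constant $C_2$, independent of $A$, such that for $1\le j\le s$,
\[
\frac{t_j}{t_{j-1}}-1\le N\Lambda(t_j-t_{j-1})\le\eta_n:=\frac{C_2A}{(\log n)^3}.
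\]
By~\eqref{eq:norm}, the norm in the definition of $g_j$ is at most $1/t_{j-1}$ for $j\ge1$, and at most $1/t_0$ for $j=0$. The choice $z=1-2\eta_n$ thus gives $g_j\ge\eta_n$ for all $j$. By Lemma~\ref{lem:count} and~\eqref{eq:nu}, the expectation in~\eqref{eq:pairs} is at most
\[
z^{-\delta(\log n)^4}\zeta^{-C_1s}\,\|\nu\|^2\,\frac{s+1}{\eta_n}\,4^s
\le N^{-\alpha}\,n^{4C_2A\delta+C_3/A+o(1)},
\]
where $C_3=\log4+C_1\log(1/\zeta)$. Recall that $N$ is a positive power of $n$ up to a constant. Choosing first $A$ large and then $\delta$ small makes the right side tend to zero. This proves~\eqref{eq:goal} and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Appendix}\label{sec:appendix}

Here we prove Proposition~\ref{prop:norm} and Lemma~\ref{lem:sub}. No constant in this section depends on $\ell$, and $\ell_*$ is chosen last.

\subsection{Two test functions}

Let $\xi=\pi/(2\ell)$ and $\rho=\rho(\xi)\in[1/2,1]$. We can write $\ex\me^{\mathrm i\xi Z}=\rho\,\me^{2\mathrm i\xi\sigma_0}$ with $\sigma_0=\ex Z/2+O(\xi^2)$. Shift the coordinate to $\sigma(t)=\log(N/t)-\sigma_0$, and put $\tilde Z=Z-2\sigma_0$. The operator with kernel $q((N^2/(tt'))^{1/\gamma})$ then becomes $N\Lambda H$, where
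\[
(H\psi)(\sigma)=\ex\,\psi(\tilde Z-\sigma).
\]
The operator $H$ has a symmetric kernel and norm at most one. The density of $\tilde Z$ at $x$ is at most $C\me^{-\kappa|x|}$, and it is bounded below on compact sets.

Let $d=d(\sigma)=\ell-|\sigma|$, and define
\[
F(\sigma)=\frac{\cos(\xi\sigma)}{\xi}=\frac{\sin(\xi d)}{\xi},\qquad
\chi(\sigma)=2\me^{-\beta\ell}\cosh(\beta\sigma).
\]
Then $\me^{-\beta d}\le\chi\le2\me^{-\beta d}$ and $|F|\le|d|$. For $|d|\le\ell$, the function $F$ has the sign of $d$ and $|F|\ge2|d|/\pi$.

By construction $\ex\me^{\mathrm i\xi\tilde Z}=\rho$. Also $\ex\me^{\pm\beta(Z-\ex Z)}>1$ by Jensen's inequality, and $\ex\tilde Z=O(\xi^2)$. Hence, for some constant $\eta>0$ and all large $\ell$,
\begin{equation}\label{eq:eigen}
HF=\rho F,\qquad H\chi\ge(1+2\eta)\chi .
\end{equation}
Finally, $|\sigma+\sigma'|\ge d(\sigma)-d(\sigma')$. Integrating over $\sigma'$ gives, for every real $\omega$,
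\begin{equation}\label{eq:tail}
H\big[\me^{-\beta d}\ind{d\le\omega}\big]\le C\me^{(\kappa-\beta)\omega}\me^{-\kappa d}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:norm}}

Let $\varphi_0=F-\chi$ and $\varphi_1=\varphi_0\vee1$. By~\eqref{eq:eigen}, $H\varphi_0\le\rho\varphi_0-2\eta\chi$. Since $\varphi_0\ge1$ for $d\ge5$, we have $0\le\varphi_1-\varphi_0\le C\me^{-\beta d}\ind{d\le5}$. By~\eqref{eq:tail} and $\beta<\kappa$, there is a constant $d_0>0$ such that
\begin{equation}\label{eq:super}
H\varphi_1\le\rho\varphi_1-\eta\me^{-\beta d}\qquad\text{where }d\ge d_0 .
\end{equation}
Moreover $\varphi_1\le C+(d\vee0)$, and $d$ is even and $1$-Lipschitz. So there is a constant $C_4$ such that, for every $\omega\ge0$, we have $H\varphi_1\le C_4+\omega$ where $d\le\omega$.

Let $M=4(C_4+d_0)$ and $\varphi=\varphi_1+M\ind{\sigma<-\ell+d_0}$. The second term contributes
\[
M\,\pr(\tilde Z<\sigma-\ell+d_0)\le CM\me^{\kappa d_0}\me^{-\kappa(\ell-\sigma)}
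\]
to $H\varphi(\sigma)$. Since $\ell-\sigma\ge d$, there is a constant $d_1\ge d_0$ such that this is at most $\eta\me^{-\beta d}$ whenever $\sigma\le\ell-d_1$. For large $\ell$ we distinguish three ranges.
\begin{itemize}
\item If $\sigma<-\ell+d_0$, then $H\varphi\le M/4+M/4\le\rho\varphi$.
\item If $-\ell+d_0\le\sigma\le\ell-d_1$, then $H\varphi\le\rho\varphi$ by~\eqref{eq:super}.
\item If $\sigma>\ell-d_1$, then $H\varphi\le C_4+d_1+M\le\rho\varphi/\zeta$, where $\zeta=\frac12(C_4+d_1+M)^{-1}$. We may assume that $C_4\ge1$, so that $\zeta<1$.
\end{itemize}
Let $D(\sigma)=\zeta$ for $\sigma>\ell-d_1$ and $D(\sigma)=1$ otherwise. We have shown that $DH\varphi\le\rho\varphi$. Schur's test with the positive function $D^{-1/2}\varphi$ gives $\|D^{1/2}HD^{1/2}\|\le\rho$.

To pass to matrices, identify vertex $j$ with the interval $(j-1,j]$. By the monotonicity of $q$, each entry of $P$ is at most the integral kernel on the corresponding square. This gives $\|P\|\le N\Lambda$.

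If $K_0$ is large and $r\ge K_0N\me^{-\ell}$, then every $j$ whose interval meets $\{t:\sigma(t)>\ell-d_1\}$ satisfies $j\le r$. Hence the entries of $D_r^{1/2}PD_r^{1/2}$ are dominated by the penalized kernel, and the norm of this matrix is at most $N\Lambda\rho=1/m(\ell)$. \qed

\subsection{Proof of Lemma~\ref{lem:sub}}

For a large constant $M'$, let
\[
\psi_0=M'F+\chi,\qquad\psi=(\psi_0\vee0)\ind{d\ge-1}.
\]
By~\eqref{eq:eigen}, $H\psi_0\ge\rho\psi_0+2\eta\chi$. Put $\omega=\beta^{-1}\log(M'/\pi)$, and let $\ell$ be large in terms of $M'$.

For $-\ell\le d<-1$ we have $\psi_0\le2\me^{-\beta d}-2M'/\pi$, which is nonpositive when $d\ge-\omega$. For $d<-\ell$ we have $\psi_0\le3\me^{-\beta d}$. Therefore
\[
\psi_0-\psi\le3\me^{-\beta d}\ind{d\le-\omega}.
\]
By~\eqref{eq:tail}, we can fix $M'$ so large that $H(\psi_0-\psi)\le\eta\me^{-\beta d}$ where $d\ge-1$. It follows that $H\psi\ge\rho\psi+\eta\me^{-\beta d}$ wherever $\psi>0$, which includes all points with $d\ge0$.

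Also $\psi\ge1$ where $d\ge1$. Since the density of $\tilde Z$ is bounded below on compact sets, $H\psi\ge c$ where $-2\le d\le0$. Together these bounds give
\begin{equation}\label{eq:subcont}
H\psi\ge\rho\psi+c\,\me^{-\beta d}\qquad\text{where }d\ge-2 .
\end{equation}

Now define
\[
f(j)=\int_j^{j+1}(R/t)^{1/2}\psi(\sigma(t))\dd t .
\]
The quantity $\me^{-d(\sigma(t))}$ is within a constant factor of $(R/t)\vee(tR/N^2)$. So the integrand is supported in $[cR,CN^2/R]\subseteq[2,n]$. Part (a) follows from $\psi\le C(1+(d\vee0))$ and from $\psi\ge1$ on $\{1\le d\le3\}$.

For (b), the monotonicity of $q$ shows that $q(x_jx_b)$ is at least the integral kernel on $[j,j+1)\times[b,b+1)$. Hence
\[
m(\ell)(Pf)(j)\ge\frac1\rho\int_j^{j+1}(R/t)^{1/2}(H\psi)(\sigma(t))\dd t .
\]
If $f(j)>0$, then $d\ge-2$ throughout $[j,j+1]$. By~\eqref{eq:subcont}, the right side is at least $f(j)+c\,e(j)$. \qed

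\end{document}
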